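\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{chngcntr}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{intro-theorem}{Theorem}
\renewcommand{\theintro-theorem}{\Alph{intro-theorem}}
\newtheorem{intro-corollary}[intro-theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem*{definition*}{Definition}

\newcommand{\shO}{\mathscr{O}}
\newcommand{\Dmod}{\mathscr{D}}
\newcommand{\Bmod}{\mathscr{B}}
\newcommand{\Mmod}{\mathcal{M}}
\newcommand{\Nmod}{\mathcal{N}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\frm}{\mathfrak{m}}
\DeclareMathOperator{\gr}{gr}
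\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{Hodge ideals and absolute integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiplier ideals are defined by bounding the integral of an absolute value. We show that all Hodge ideals of a reduced divisor, with arbitrary singularities, can be described in this way, by integrating over chains that bound vanishing cycles. We also show that the natural description of Hodge ideals as the direct image of one sheaf on a log resolution fails, answering two questions of Musta\c{t}\u{a} and Popa.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a reduced effective divisor, with local equation $f$, on a smooth complex variety $X$ of dimension $n\ge 2$. The Hodge ideals of \cite{MP1} encode Saito's Hodge filtration on functions with poles along $D$:
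$$F_k\shO_X(*D)=\shO_X\big((k+1)D\big)\otimes I_k(D).$$
They were extended in \cite{MP2} to ideals $I_k(\alpha D)$ for rational $\alpha>0$. For $\alpha\le 1$, the ideal $I_k(\alpha D)$ is trivial at $x$ exactly when the minimal exponent $\widetilde\alpha_x(D)$ is at least $k+\alpha$; see \cite[Corollary C]{MP3}.

The ideal $I_0(\alpha D)$ is a multiplier ideal, so it has two simple descriptions. It is cut out by a bound on the integral of a nonnegative function, and it is the direct image of a sheaf on a log resolution. For $k\geq 1$, the usual descriptions rely on cancellation. They use hypercohomology on a resolution \cite{MP1}, the $V$-filtration \cite{MP3}, the asymptotics of periods \cite{Malgrange,Varchenko,SS}, or the poles of analytically continued integrals \cite{DLY}. Our main purpose is to show that a description by integrals of absolute values nevertheless exists for every $k$. The integrals are taken over real chains of middle dimension.

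\begin{definition*}
Let $M$ be a complex manifold of dimension $r$, $Z\subset M$ a simple normal crossing divisor (possibly empty), and $\omega$ a holomorphic $r$-form. The \emph{$\omega$-mass} of a smooth singular $r$-chain $\Gamma=\sum_i a_i\sigma_i$ with real coefficients is
$$\int_\Gamma|\omega|:=\sum_i|a_i|\int_{\Delta^r}|\sigma_i^*\omega|.$$
For $\gamma\in H_r(M,Z;\RR)$, we denote by $\|\gamma\|_\omega$ the infimum of the $\omega$-masses of the relative cycles representing $\gamma$.
\end{definition*}

We apply this to \emph{vanishing classes} $\gamma(t)$, defined for small $t>0$. At an isolated singular point, with Milnor ball $B$, these are the locally constant families
$$\gamma(t)\in H_n\big(B,B\cap f^{-1}(t);\RR\big).$$
Thus they are the classes of chains bounding vanishing cycles, for instance Lefschetz thimbles. At an arbitrary singular point, $B$ is a ball in a normal slice to the stratum of that point, and chains may also have boundary on a general hyperplane; see \S\ref{normal}. We write $dz$ for the coordinate volume form on $B$.

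\begin{intro-theorem}\label{main}
Let $D$ be any reduced divisor, $x\in D$, $k\ge0$, and $\alpha\in(0,1]\cap\QQ$. A holomorphic germ $g$ at $x$ lies in $I_k(\alpha D)$ if and only if there is an expression
$$R(z,t)=\sum_{j=0}^k\frac{a_j(z)}{t^{j+\alpha}},$$
with the $a_j$ holomorphic on a neighborhood $U$ of $x$, such that:
\begin{enumerate}
\item[i)] $g/f^{k+\alpha}=R(z,f)$, that is, $g=\sum_ja_jf^{k-j}$.
\item[ii)] For every vanishing class $\gamma(t)$ in $U$ and every $\epsilon>0$, we have
$$\|\gamma(t)\|_{t\,\partial_tR(z,t)\,dz}=O(t^{-\epsilon})\qquad\text{as }t\to0^+.$$
\end{enumerate}
\end{intro-theorem}

No auxiliary expression is needed for the minimal exponent, or for the first nontrivial Hodge ideal. The latter is the ideal that appears in the vanishing theorem \cite[Theorem F]{MP1}.

\begin{intro-corollary}\label{exponent}
Let $x$ be a singular point of the reduced divisor $D$.
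\begin{enumerate}
\item The minimal exponent $\widetilde\alpha_x(D)$ is the supremum of the numbers $a$ such that all vanishing classes near $x$ satisfy $\|\gamma(t)\|_{dz}=O(t^a)$. If the singularity is isolated and $\gamma_1,\ldots,\gamma_\mu$ is a basis of vanishing classes, then for some integer $j\ge0$ we have
$$\max_i\ \inf_{\Gamma\in\gamma_i(t)}\int_\Gamma|dz_1\wedge\cdots\wedge dz_n|\ \asymp\ t^{\widetilde\alpha_x(D)}|\log t|^j.$$
\item Suppose that $k=0$, or that $(X,D)$ is $(k-1)$-log-canonical near $x$. Then $g\in I_k(D)$ at $x$ if and only if all vanishing classes near $x$ satisfy
$$\|\gamma(t)\|_{g\,dz}=O(t^{k+1-\epsilon})\qquad\text{for all }\epsilon>0.$$
\end{enumerate}
\end{intro-corollary}

For isolated singularities, it is classical that the \emph{periods} $\int_{\gamma(t)}dz$ decay with exponent $\widetilde\alpha_x(D)$; see \cite{Malgrange,Varchenko}. The new assertion is that the absolute value can be moved inside the integral, at no cost in the exponent, once the chain is suitably chosen. This rests on an exact duality, valid on any complex manifold of dimension at least two.

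\begin{intro-theorem}\label{duality}
Let $M$, $Z$, and $\omega$ be as in the definition above, with $r=\dim M\ge2$. For every $\gamma\in H_r(M,Z;\RR)$ we have
$$\|\gamma\|_\omega=\max\Big\{\Big|\int_\gamma u\,\omega\Big|\ :\ u\in\shO(M),\ \sup_M|u|\le1\Big\}.$$
In particular, $\|\gamma\|_\omega=\big|\int_\gamma\omega\big|$ if $M$ is compact and connected.
\end{intro-theorem}

The use of the Hahn--Banach theorem to dualize a mass minimization problem goes back to Federer \cite{Federer}, and the forms $\Real(u\omega)$ generalize the special Lagrangian calibration of Harvey--Lawson \cite{HL}. On totally real submanifolds of a Calabi--Yau manifold, $\omega$-mass is the $J$-volume studied in \cite{Borrelli,LP}. What we show is that for $r\ge2$ every calibration for this functional is the real part of a holomorphic form. To deduce Theorem \ref{main}, we prove that periods over vanishing classes detect the $V$-filtration for arbitrary singularities. That step follows the method of Malgrange and of Scherk--Steenbrink, combined with stratified Morse theory; see \cite{BS} for related results on Brieskorn modules of non-isolated singularities.

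We now turn to the second description of multiplier ideals. Let $\pi\colon Y\to X$ be a log resolution of $(X,D)$ which is an isomorphism over $X\smallsetminus D$. In \cite[\S9]{MP1}, the ideal $I_k(D)$ is obtained from $R^0\pi_*C^\bullet$ for an explicit complex $C^\bullet$ on $Y$. Using instead the direct image of the sheaf $\mathcal H^0C^\bullet$ gives an ideal $I_k^\pi(D)\supseteq I_k(D)$, with equality for $k\le1$. It is asked there whether equality holds for all $k$, and whether $I_k^\pi(D)$ is independent of $\pi$. The answer to both questions is negative. Below, $J_k(D)\subseteq I_k(D)$ is the ideal obtained from $I_0(D)$ by applying differential operators of order at most $k$, as in \cite[\S14]{MP1}.

\begin{intro-theorem}\label{underived}
Let $x$ be an ordinary singular point of $D$ of multiplicity $m\geq 2$, and let $\pi$ be the blow-up of $x$. For every $k\ge1$, around $x$ we have
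$$I_k^\pi(D)=J_k(D)+\frm_x^{(k+1)m-n-k+1},$$
where $\frm_x^j=\shO_X$ for $j\le0$. In particular, $I_2^\pi(D)\neq I_2(D)$ for a node in $\CC^5$. Moreover, for a node in $\CC^6$ and every $k\ge3$, there is a log resolution $\rho$ with $I_k^\rho(D)\ne I_k^\pi(D)$.
\end{intro-theorem}

Theorem \ref{main} has two limitations. It does not give a finite formula in terms of discrepancies, as one has for $k=0$. Also, the chains that it provides have real coefficients, and we do not control their Euclidean volume; see Remark \ref{euclidean}.

\section{Preliminaries}

Until the last section we work in the analytic category. The $V$-filtration and the Hodge ideals are replaced by their analytifications.

\subsection{The $V$-filtration}\label{Vfil}
Consider $\Bmod_f=\bigoplus_{j\ge0}\shO_X\,\partial_t^j\delta$, with
$$t\delta=f\delta\qquad\text{and}\qquad\xi\delta=-\xi(f)\,\partial_t\delta$$
for vector fields $\xi$ on $X$. A section has \emph{level} $\le p$ if it only involves $\partial_t^j\delta$ with $j\le p$. We put $\theta=\partial_tt$.

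The Kashiwara--Malgrange filtration $V^\beta=V^\beta\Bmod_f$ is exhaustive, decreasing, and indexed discretely by $\beta\in\QQ$. Each $V^\beta$ is coherent over $\Dmod_X\langle t,\theta\rangle$, we have $tV^\beta=V^{\beta+1}$ for $\beta>0$, and $\theta-\beta$ is nilpotent on $\gr^\beta=V^\beta/V^{>\beta}$. The $\Dmod_X$-modules $\gr^\beta$ are holonomic, and $t\colon\gr^\beta\to\gr^{\beta+1}$ is an isomorphism for $\beta\ne0$.

We fix a Whitney stratification of $D$ satisfying Thom's condition $a_f$, such that $D_{\rm sing}$ is a union of strata and the characteristic variety of each $\gr^\beta$ lies in the union of the conormal bundles of the strata. We use the following three results.

\begin{enumerate}
\item[(V1)] (Kashiwara and Malgrange \cite{Kashiwara,Malgrange2}.) The de Rham complex of $\bigoplus_{0\le\beta<1}\gr^\beta$ is the perverse sheaf of vanishing cycles $\varphi_f\CC_X[n]$. In particular, $\gr^\beta$ is supported on $D_{\rm sing}$ for all $\beta<1$.
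\item[(V2)] (Dimca--Maisonobe--Saito--Torrelli \cite{DMST}.) If a submanifold $S$ is transversal to the strata, then restriction to $S$ maps $V^\beta\Bmod_f$ onto $V^\beta\Bmod_{f|_S}$, and identifies $\shO_S\otimes\gr^\beta\Bmod_f$ with $\gr^\beta\Bmod_{f|_S}$.
\item[(V3)] (Musta\c{t}\u{a}--Popa \cite[Theorem A$'$]{MP3}.) We have
$$I_k(\alpha D)=\Big\{\sum_{j=0}^k\frac{\Gamma(\alpha+j)}{\Gamma(\alpha)}\,v_jf^{k-j}\ :\ \sum_{j=0}^kv_j\partial_t^j\delta\in V^\alpha\Big\}.$$
\end{enumerate}

\subsection{Normal data and vanishing classes}\label{normal}
Let $y\in D_{\rm sing}$. A \emph{normal datum} at $y$ consists of the choices used to define the complex link in \cite[Part II]{GM}:
\begin{itemize}
\item a submanifold $S$ through $y$, transversal to the stratum of $y$ and of complementary dimension $r$, with coordinates $z_1,\ldots,z_r$ centered at $y$;
\item a sufficiently small open ball $B\subset S$ centered at $y$;
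\item a hyperplane $H=\{\ell=c\}$, where $\ell$ is a general linear form and $c\ne0$ is sufficiently small compared to $B$.
\end{itemize}
Since $D$ is reduced, we have $r\ge2$. For $0<|t|\le\eta$, with $\eta$ small compared to $|c|$, we put
$$K=\overline B\cap D,\qquad T=\overline B\cap\{|f|\le\eta\},\qquad F_t=\overline B\cap f^{-1}(t).$$
The hyperplane $H$ is transversal to the strata along $K$, and to each $F_t$. The spaces
$$\Lambda_t=H_r\big(T,F_t\cup(T\cap H);\RR\big)$$
form a local system on a punctured disc. They do not change if we decrease $\eta$, or slightly decrease the radius of $B$. Hence they map to $H_r\big(B,B\cap(F_t\cup H);\RR\big)$, and $\|\cdot\|_\omega$ is computed in this last group.

A \emph{vanishing class} is a flat section $\gamma(t)\in\Lambda_t$ over $t>0$. It lies \emph{in} an open set $U$ if $\overline B\subset U$. We denote by $\Lambda$ the space of vanishing classes of a given datum.

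If $y$ is an isolated singular point, then $T\cap H$ retracts onto $F_t\cap H$, so $\Lambda_t=H_n(B,B\cap F_t;\RR)$. By Theorem \ref{duality}, allowing boundary on $H$ does not affect $\|\gamma(t)\|_\omega$. We thus recover the description in the Introduction.

We need two standard facts from stratified Morse theory; see \cite[Part II]{GM} and \cite[\S10.3]{KS}.
\begin{enumerate}
\item[(M1)] If $P$ is a perverse sheaf on $S\cap D$, constructible for the induced stratification, then $H^i(K,K\cap H;P)=0$ for $i\ne0$. Hence $P\mapsto H^0(K,K\cap H;P)$ is exact.
\item[(M2)] For $P=\varphi_{f|_S}\CC_S[r]$, the space $H^0(K,K\cap H;P)$ is dual to $\Lambda\otimes\CC$, and the monodromy on it is quasi-unipotent.
\end{enumerate}

\section{Mass and periods}

\subsection{Two lemmas on cocycles}
An affine simplex is \emph{degenerate} if its vertices are affinely dependent. A \emph{polyhedral chain} is the current defined by an affine chain.

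\begin{lemma}\label{descent}
Let $c$ be a linear functional on the affine $r$-chains in a convex set. If $c$ vanishes on boundaries and on degenerate simplices, then $c(\Gamma)$ depends only on the current defined by $\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ defines the zero current. We discard the degenerate simplices and group the others by their affine span. Each group defines the zero current, so we may assume that $\Gamma$ lies in one $r$-plane.

The cycle $\partial\Gamma$ is supported on a polyhedron of dimension at most $r-1$ and defines the zero current. It is therefore the boundary of an affine chain $\Gamma'$ in that polyhedron, and all simplices of $\Gamma'$ are degenerate. By convexity, the cycle $\Gamma-\Gamma'$ is a boundary. Hence $c(\Gamma)=0$.
\end{proof}

The next statement is a case of Whitney's representation theorem for sharp cochains \cite[Chapter V]{Whitney}. We recall the argument.

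\begin{lemma}\label{sharp}
Let $c$ be a linear functional on the polyhedral $r$-chains in a convex open subset of $\RR^N$, vanishing on boundaries. Suppose that
$$|c(\sigma)|\le C\vol(\sigma)\qquad\text{and}\qquad|c(\sigma+a)-c(\sigma)|\le C|a|\vol(\sigma)$$
for all simplices $\sigma$ and all translates $\sigma+a$ in the set. Then $c$ is given by integration of a closed $r$-form with Lipschitz coefficients.
\end{lemma}

\begin{proof}
By the first inequality, $c$ has a bounded density on every oriented affine $r$-plane. By the second, the densities on planes of a given direction form a Lipschitz function of the point. Thus $c$ is given by an integrand $b(z;v_1,\ldots,v_r)$ which is Lipschitz in $z$, alternating, and homogeneous of degree one in each $v_i$.

Consider the prism at $z$ which is the product of the triangle with edges $hv_1$, $hv_1'$, $h(v_1+v_1')$ and the parallelepiped spanned by $hv_2,\ldots,hv_r$. We apply $c$ to its boundary. Opposite faces cancel up to $O(h^{r+1})$. Dividing by $h^r$ and letting $h\to0$, the remaining three faces show that $b$ is additive in $v_1$. So $b$ is a differential form. It is closed because its integrals over boundaries vanish.
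\end{proof}

\subsection{The duality theorem}

\begin{proof}[Proof of Theorem \ref{duality}]
A holomorphic $r$-form is closed and vanishes on $Z$, so its integral over $\gamma$ is well defined. Clearly $|\int_\gamma u\omega|\le\|\gamma\|_\omega$ when $|u|\le1$. We construct $u$ for which equality holds.

\smallskip\noindent
\emph{Step 1: an extremal cocycle.} Since $\|\cdot\|_\omega$ is a seminorm, there is a linear functional on $H_r(M,Z;\RR)$ which is bounded by it and takes the value $\|\gamma\|_\omega$ on $\gamma$. Viewed on relative cycles, this functional is bounded by $\omega$-mass. By the Hahn--Banach theorem, it extends to a functional $c$ on all smooth $r$-chains with
\begin{equation}\label{dominated}
|c(\Gamma)|\le\int_\Gamma|\omega|.
\end{equation}
By construction, $c$ vanishes on boundaries.

For a smooth simplex $\sigma\colon\Delta^r\to M$, Lemma \ref{descent} applies to the functional $\tau\mapsto c(\sigma\circ\tau)$ on affine chains in $\Delta^r$. Therefore $c$ is invariant under subdivision.

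It is enough to show that each point has a neighborhood on which $c$ is given by integration of $\Real\psi$, for a holomorphic $r$-form $\psi$ with $|\psi|\le|\omega|$. Indeed, such local forms are unique, so they glue. By subdivision, $c=\Real\int\psi$ on all chains. By Riemann's extension theorem, $\psi=u\omega$ with $u$ holomorphic and $|u|\le1$. Then $\|\gamma\|_\omega=\Real\int_\gamma u\omega$, as required.

From now on we work in a convex chart, in which $\omega=g\,dz$ with $g$ bounded.

\smallskip\noindent
\emph{Step 2: regularization.} Let $\sigma_0,\sigma_1$ be smooth simplices with derivatives bounded by $A$, at uniform distance at most $d$. The straight line homotopy writes $\sigma_1-\sigma_0$ as the sum of a boundary and a chain of volume $O(dA^{r-1})$. Hence
\begin{equation}\label{homotopy}
|c(\sigma_1)-c(\sigma_0)|\le C\,d\,A^{r-1}.
\end{equation}
In particular, $c(\sigma+a)$ is continuous in $a\in\CC^r$.

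Let $\chi\ge0$ be a smooth function of integral $1$, with small support around $0$. For affine simplices in a slightly smaller convex chart, put
$$c_\chi(\sigma)=\int c(\sigma+a)\chi(a)\,da,\qquad g_\chi(z)=\int|g(z+a)|\chi(a)\,da.$$
By Lemma \ref{descent}, $c_\chi$ is a functional on polyhedral chains. It satisfies the hypotheses of Lemma \ref{sharp}, since a translation of $\sigma$ can be transferred to $\chi$. So it is given by a closed real Lipschitz form $b_\chi$. Applying \eqref{dominated} to small simplices gives
\begin{equation}\label{pointwise}
|b_\chi(z;v_1,\ldots,v_r)|\le g_\chi(z)\,|dz(v_1,\ldots,v_r)|.
\end{equation}

\smallskip\noindent
\emph{Step 3: holomorphy.} Let $J$ be the complex structure. The right-hand side of \eqref{pointwise} vanishes if $v_2=Jv_1$. Thus the contraction of $b_\chi$ with every bivector $v\wedge Jv$ is zero. These bivectors span the bivectors of type $(1,1)$, so no monomial of $b_\chi$ contains both some $dz_i$ and some $d\overline z_j$. It follows that
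$$b_\chi=\Real(w_\chi\,dz)$$
for a Lipschitz function $w_\chi$, and \eqref{pointwise} gives $|w_\chi|\le g_\chi$. Since $b_\chi$ is closed, we have
$$\overline\partial w_\chi\wedge dz+\partial\overline{w}_\chi\wedge d\overline z=0.$$
The two terms have types $(r,1)$ and $(1,r)$, which are different because $r\ge2$. Hence $w_\chi$ is holomorphic.

We now let the support of $\chi$ shrink to $0$. By Montel's theorem, a sequence of the $w_\chi$ converges locally uniformly to a holomorphic function $w$ with $|w|\le|g|$. By the continuity of $c(\sigma+a)$, we have $c(\sigma)=\Real\int_\sigma w\,dz$ for all affine simplices $\sigma$.

\smallskip\noindent
\emph{Step 4: smooth simplices.} The functional $c'=c-\Real\int w\,dz$ vanishes on affine simplices, is invariant under subdivision, and satisfies \eqref{homotopy}. Given a smooth simplex $\sigma$, triangulate $\Delta^r$ into $O(N^r)$ simplices of diameter $O(N^{-1})$. Each piece of $\sigma$, parametrized by $\Delta^r$, has derivative $O(N^{-1})$. It lies within $O(N^{-2})$ of the affine simplex with the same vertices. Therefore
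$$c'(\sigma)=O\big(N^r\cdot N^{-2}\cdot N^{-(r-1)}\big)=O(N^{-1}).$$
Thus $c'=0$, and we can take $\psi=w\,dz$.
\end{proof}

\begin{remark}
The theorem fails for $r=1$. If $\omega\ne0$ on a compact Riemann surface of genus at least $2$, then $\|\cdot\|_\omega$ is a norm on $H_1(M;\RR)$, while $\gamma\mapsto\int_\gamma\omega$ has a kernel.
\end{remark}

\section{Analytic description of Hodge ideals}

In \S\ref{asymptotics} and \S\ref{detection} we fix a normal datum and work on the slice $S$. We write $f$, $\Bmod$, $V^\beta$, $\gr^\beta$, and $\Omega^p$ for the corresponding objects on $S$.

\subsection{Asymptotics of periods}\label{asymptotics}
Let $L={\rm Hom}_\RR(\Lambda,\CC)$. For $\omega\in\Gamma(K,\Omega^r)$, the periods $\int_{\gamma(t)}\omega$ define a multivalued function $I_\omega(t)$ with values in $L$, for small $t\ne0$. It is \emph{equivariant}: continuation around $t=0$ acts on it by the monodromy of $L$. We write $\partial\gamma(t)\in H_{r-1}(F_t,F_t\cap H)$ for the boundary of $\gamma(t)$.

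Let
$$\Omega^p_{\rm rel}=\Omega^p(\log H)(-H)$$
be the sheaf of $p$-forms whose pullback to $H$ vanishes.

\begin{lemma}\label{expansion}
The function $I_\omega$ is holomorphic, and has a convergent expansion
$$I_\omega(t)=\sum_{\beta>0}\ \sum_{0\le j<\dim L}c_{\beta,j}\,t^\beta(\log t)^j,$$
where the exponents $\beta$ lie in $\frac1e\ZZ$ for some $e$ independent of $\omega$. Moreover, for $\xi\in\Gamma(K,\Omega^{r-1}_{\rm rel})$ we have
$$I'_{f\omega}=t\,I'_\omega\qquad\text{and}\qquad I'_{df\wedge\xi}=I_{d\xi}.$$
\end{lemma}

\begin{proof}
We follow \cite{Malgrange}. The derivative of $\int_{\gamma(t)}\omega$ is the Gelfand--Leray integral $\int_{\partial\gamma(t)}\omega/df$. This is holomorphic, being the integral of $\omega/2\pi i(f-t)$ over a Leray tube, which is a cycle relative to $H$ and is locally independent of $t$. The two identities follow from this formula and Stokes' theorem.

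By subanalytic triviality, for $t$ in a sector we can represent $\gamma(t)$ by the members of finitely many compact subanalytic families of chains. These have uniformly bounded volume, so $I_\omega$ is bounded in sectors. Together with equivariance and quasi-unipotence, this gives a convergent expansion with exponents $\beta\ge0$.

Finally, represent $\gamma(t_0)$ by a subanalytic chain $\Gamma$ in $\overline B\cap f^{-1}([0,t_0])$. The part of $\Gamma$ over $[0,t]$ represents $\gamma(t)$. Since $\Gamma$ has finite volume and $\omega$ vanishes on $r$-chains contained in $D$, we get $I_\omega(t)\to0$ as $t\to0^+$. So all exponents are positive.
\end{proof}

By using a slightly smaller ball, we see that the lemma applies to all holomorphic $r$-forms on $B$. We denote by $H^\infty(B)$ the Banach space of bounded holomorphic functions on $B$.

\begin{lemma}\label{criterion}
Let $p(z,t)$ be a polynomial in $t$ with coefficients holomorphic near $\overline B$, let $\gamma\in\Lambda$, and let $a\in\RR$. The following are equivalent:
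\begin{enumerate}
\item[i)] $\|\gamma(t)\|_{p(z,t)dz}=O(t^{a-\epsilon})$ for all $\epsilon>0$.
\item[ii)] For every $u\in H^\infty(B)$, all exponents in the expansion of $\int_{\gamma(t)}u\,p(z,t)\,dz$ are $\ge a$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{duality}, $\|\gamma(t)\|_{p\,dz}$ is the norm of the functional $u\mapsto\int_{\gamma(t)}u\,p\,dz$ on $H^\infty(B)$. Multiply these functionals by $t^{\epsilon-a}$, for $0<t\le t_0$. Condition i) says that the resulting family is uniformly bounded for every $\epsilon>0$, and ii) says that it is pointwise bounded for every $\epsilon>0$. These are equivalent by the Banach--Steinhaus theorem.
\end{proof}

It is convenient to pass to Laplace transforms. For $\beta\in\QQ$, let $\mathcal E_\beta$ be the space of equivariant expressions $\tau^{-\beta}\sum_jc_j(\log\tau)^j$ with $c_j\in L$, where $\tau^{-1}$ plays the role of $t$. Taking the coefficient $c_0$ identifies $\mathcal E_\beta$ with the generalized eigenspace $L_\beta\subseteq L$ for the eigenvalue $e^{2\pi i\beta}$.

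We define termwise the formal series
$$\widehat I_\omega(\tau)=\int_0^\infty e^{-s}I_\omega(s/\tau)\,ds\ \in\ \prod_{\beta>0}\mathcal E_\beta.$$
This operation is invertible on the terms with a given exponent. We then define
$$\Per\colon\Gamma(K,\Omega^r\otimes\Bmod)\longrightarrow\prod_\beta\mathcal E_\beta,\qquad \omega\otimes\partial_t^j\delta\longmapsto\tau^j\,\widehat I_\omega(\tau).$$
The identities in Lemma \ref{expansion} become $\widehat I_{f\omega}=-\partial_\tau\widehat I_\omega$ and $\widehat I_{d\xi}=\tau\widehat I_{df\wedge\xi}$. Hence $\Per$ carries the operators $\partial_t$, $t$, $\theta$ to $\tau$, $-\partial_\tau$, $-\tau\partial_\tau$, respectively. Since
$$d(\xi\otimes\partial_t^j\delta)=d\xi\otimes\partial_t^j\delta-df\wedge\xi\otimes\partial_t^{j+1}\delta,$$
it also follows that $\Per$ vanishes on $d\,\Gamma(K,\Omega^{r-1}_{\rm rel}\otimes\Bmod)$.

\subsection{Periods detect the $V$-filtration}\label{detection}
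All sheaves of modules in this section are increasing unions of coherent $\shO_S$-modules near the Stein compact set $K$. By Cartan's Theorem B, they have no higher cohomology on $K$, and $\Gamma(K,-)$ is exact on them. For such a $\Dmod_S$-module $\Mmod$, put
$$Q(\Mmod)=\Gamma(K,\Omega^r\otimes\Mmod)\big/\,d\,\Gamma(K,\Omega_{\rm rel}^{r-1}\otimes\Mmod).$$

\begin{lemma}\label{morse}
The functor $Q$ is exact on subquotients of the modules $\gr^\beta$. For every integer $b\le0$, we have
$$\sum_{b\le\beta<b+1}\dim Q(\gr^\beta)=\dim L.$$
\end{lemma}

\begin{proof}
Along $K$, the hyperplane $H$ is non-characteristic for such a subquotient $\Mmod$. We therefore have an exact sequence of complexes
$$0\longrightarrow\Omega^\bullet_{\rm rel}\otimes\Mmod\longrightarrow\Omega^\bullet\otimes\Mmod\longrightarrow\Omega_H^\bullet\otimes\Mmod\longrightarrow0.$$
By the Cauchy--Kovalevskaya--Kashiwara theorem \cite[\S4.3]{HTT}, the last complex computes the restriction of the middle one to $H$. Hence
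$$Q(\Mmod)\simeq H^0\big(K,K\cap H;\DR\Mmod\big),$$
functorially in $\Mmod$. Exactness follows from (M1). The dimension formula follows from (V1) and (M2) for $b=0$, and then for $b<0$ from the isomorphisms $t\colon\gr^\beta\to\gr^{\beta+1}$.
\end{proof}

\begin{proposition}\label{periods}
\begin{enumerate}
\item[i)] If $v\in\Gamma(K,\Omega^r\otimes V^\beta)$, then all exponents of $\Per(v)$ are $\ge\beta$.
\item[ii)] For $\beta<1$, taking the component of exponent $\beta$ induces an isomorphism
$$\Per_\beta\colon Q(\gr^\beta)\longrightarrow\mathcal E_\beta.$$
\end{enumerate}
\end{proposition}

\begin{proof}
i) We first find a lower bound for the exponents which is uniform on $V^1$. Call a section \emph{$p$-bounded} if it is a finite sum $\sum_i\theta^iw_i$ with each $w_i$ of level $\le p$. By Lemma \ref{expansion}, the image of such a section under $\Per$ has all exponents $>-p$.

Multiplication by $t$ does not raise the level. So for $p$ large, $V^1$ is generated near $K$ over $\Dmod_S[\theta]$ by its sections of level $\le p$. Consequently, every $v\in\Gamma(K,\Omega^r\otimes V^1)$ can be written as
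$$v=v_0+d\xi,\qquad\text{with }v_0\ p\text{-bounded and }\xi\in\Gamma(K,\Omega^{r-1}\otimes V^1).$$
By (V2), $\xi|_H$ is a top degree form on $H$ with coefficients in $V^1\Bmod_{f|_H}$. After increasing $p$, independently of $v$, the same argument on $H$ gives $\xi|_H=\xi_0+d\zeta$ with $\xi_0$ $p$-bounded.

Lift $\xi_0$ to a $p$-bounded section $\widetilde\xi_0$ over $K$, and lift $\zeta$ to a section $\widetilde\zeta$. Then $\xi-\widetilde\xi_0-d\widetilde\zeta$ is a section of $\Omega^{r-1}_{\rm rel}\otimes\Bmod$, so
$$\Per(v)=\Per(v_0+d\widetilde\xi_0).$$
As $d\widetilde\xi_0$ is $(p+1)$-bounded, all exponents of $\Per(v)$ are $>-p-1$. It follows that on $V^{1+N}=t^NV^1$ all exponents are $>N-p-1$.

Now let $v\in\Gamma(K,\Omega^r\otimes V^\beta)$, and take $N\gg0$. There is a polynomial $b$, with all roots $\ge\beta$, such that $b(\theta)v$ has coefficients in $V^{1+N}$. Hence $b(-\tau\partial_\tau)\Per(v)$ has no exponent $\beta'<\beta$. Since $b(-\tau\partial_\tau)$ is invertible on $\mathcal E_{\beta'}$, the same holds for $\Per(v)$.

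\smallskip
ii) The map $\Per_\beta$ is well defined by i). The dimensions of the $\mathcal E_\beta$, for $\beta$ in a half-open interval of length one, add up to $\dim L$. By Lemma \ref{morse}, it is thus enough to show that $\Per_\beta$ is surjective for all $\beta<1$.

The image of $\Per_\beta$ contains the $\beta$-component of $\Per(v)$ for \emph{every} $v\in\Gamma(K,\Omega^r\otimes\Bmod)$. Indeed, $v$ has coefficients in some $V^{\beta'}$. Choose a polynomial $q$ that vanishes to high order at the jumps in $[\beta',\beta)$ and agrees with $1$ to high order at $\beta$. Then $q(\theta)v$ has coefficients in $V^\beta$, and its image has the same $\beta$-component as $\Per(v)$.

Let $W\subseteq L_\beta$ correspond to the image of $\Per_\beta$. This image is stable under $\tau\partial_\tau$, so all coefficients $c_j$ of its elements lie in $W$. Since $\beta<1$, every positive exponent congruent to $\beta$ modulo $\ZZ$ has the form $\beta+i$ with $i\ge0$. Taking $v=\omega\otimes\partial_t^i\delta$, we conclude that the $L_\beta$-component of $I_\omega(t)$ takes values in $W$, for every $\omega$.

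Suppose that $W\ne L_\beta$. Then there is a nonzero $\gamma\in\Lambda\otimes\CC$ all of whose periods vanish identically. Differentiating, we get
$$\int_{\partial\gamma(t)}\omega/df=0$$
for all polynomial $r$-forms $\omega$, and by approximation for all holomorphic $r$-forms on $B$. The forms $\omega/df$ give all holomorphic top degree forms on the Stein manifold $F_t\cap B$, and these span its top degree cohomology relative to $H$. Hence $\partial\gamma(t)=0$ in $H_{r-1}(F_t,F_t\cap H;\CC)$.

Therefore $\gamma(t)$ comes from $H_r(T,T\cap H;\CC)=H_r(K,K\cap H;\CC)$. This group vanishes by (M1), applied to the perverse sheaf $\CC_{S\cap D}[r-1]$. So $\gamma=0$, a contradiction.
\end{proof}

\subsection{Proofs of the main results}
We return to $X$. To a section $v=\sum_{j=0}^kv_j\partial_t^j\delta$ of $\Bmod_f$ we attach the polynomial
$$p_v(z,t)=\sum_{j=0}^kv_j(z)\,\frac{\big(t-f(z)\big)^{k-j}}{(k-j)!}.$$
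This gives a bijection between sections of level $\le k$ and polynomials in $t$ of degree $\le k$ with holomorphic coefficients.

\begin{theorem}\label{Vmass}
Let $v$ be a section of level $\le k$ on an open set $U$, and let $\alpha\le1$. Then $v$ is a section of $V^\alpha\Bmod_f$ if and only if
\begin{equation}\label{growth}
\|\gamma(t)\|_{p_v(z,t)dz}=O(t^{k+\alpha-\epsilon})
\end{equation}
for all vanishing classes in $U$ and all $\epsilon>0$. It is enough to check this for one normal datum at each point of $U\cap D_{\rm sing}$.
\end{theorem}

\begin{proof}
Fix a normal datum in $U$ and a holomorphic function $w$ on $B$. For $i\ge1$, the Gelfand--Leray formula gives
$$\frac{d}{dt}\int_{\gamma(t)}w\,\frac{(t-f)^i}{i!}\,dz=\int_{\gamma(t)}w\,\frac{(t-f)^{i-1}}{(i-1)!}\,dz,$$
and all these integrals tend to $0$ with $t$. So for $u\in H^\infty(B)$, the Laplace transform of the periods $\int_{\gamma(t)}u\,p_v\,dz$ is
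$$\tau^{-k}\Per\big(u\,dz\otimes v|_S\big).$$
Here we use a slightly smaller ball if $u$ does not extend past $\overline B$. By Lemma \ref{criterion}, condition \eqref{growth} holds for all classes of this datum if and only if $\Per(u\,dz\otimes v|_S)$ has no exponent $<\alpha$, for every $u\in H^\infty(B)$.

If $v$ lies in $V^\alpha$, this is the case by (V2) and Proposition \ref{periods} i).

Suppose that $v$ does not lie in $V^\alpha$. Let $\beta<\alpha$ be maximal such that $v$ is a section of $V^\beta$ on all of $U$. Its class $\overline v$ generates a nonzero $\Dmod_U$-submodule $\Nmod\subseteq\gr^\beta$. The support of $\Nmod$ lies in $D_{\rm sing}$, and is a union of connected components of strata in $U$. Let $\Sigma$ be such a component which is open in the support.

By Kashiwara's equivalence, near $\Sigma$ the module $\Nmod$ is the direct image of a vector bundle with connection on $\Sigma$. Locally, we can thus find a function $u$ such that $u\overline v$ is nonzero and is killed by the ideal of $\Sigma$. In local coordinates, $u\overline v$ is then a section of this bundle. Choose $y\in\Sigma$ at which this section does not vanish, and take any normal datum at $y$.

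Non-characteristic restriction is exact. By (V2), $\Nmod_S=\shO_S\otimes\Nmod$ is therefore a submodule of $\gr^\beta\Bmod_{f|_S}$, supported at $y$. The element $u\overline v|_S$ is nonzero and is killed by $\frm_y$. It does not change if we replace $u|_S$ by a Taylor polynomial of high degree, so we may assume that $u\in H^\infty(B)$.

Since $y\notin H$, we have $Q(\Nmod_S)=\Nmod_S/\sum_i\partial_{z_i}\Nmod_S$. The subspace killed by $\frm_y$ maps isomorphically onto this quotient. So the class of $u\,dz\otimes\overline v|_S$ is nonzero in $Q(\Nmod_S)$, and by Lemma \ref{morse} also in $Q(\gr^\beta)$. By Proposition \ref{periods} ii), the exponent $\beta<\alpha$ occurs in $\Per(u\,dz\otimes v|_S)$. Hence \eqref{growth} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The formula
$$p_v=-t^{k+\alpha+1}\,\partial_tR$$
gives a bijection between the expressions $R$ in the statement and the sections $v$ of level $\le k$. By Theorem \ref{Vmass}, condition ii) holds if and only if $v\in V^\alpha$ on $U$.

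For $s>0$, Euler's Beta integral gives
$$\int_s^\infty\frac{(t-s)^{k-j}}{(k-j)!}\,\frac{dt}{t^{k+\alpha+1}}=\frac{\Gamma(\alpha+j)}{\Gamma(\alpha+k+1)}\,s^{-j-\alpha}.$$
After expanding the left-hand side and integrating term by term, this is a formal identity in $s$, so we may put $s=f$. We obtain
$$f^{k+\alpha}R(z,f)=\frac{1}{\Gamma(\alpha+k+1)}\sum_{j=0}^k\Gamma(\alpha+j)\,v_jf^{k-j}.$$
By (V3), as $v$ runs over the germs of level $\le k$ in $V^\alpha$, the right-hand side runs over $I_k(\alpha D)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exponent}]
(1) We claim that $I_k(\alpha D)$ is trivial at $x$ if and only if all vanishing classes near $x$ satisfy $\|\gamma(t)\|_{dz}=O(t^{k+\alpha-\epsilon})$ for all $\epsilon>0$. If the estimate holds, we apply Theorem \ref{main} with $R=t^{-k-\alpha}$.

Conversely, let $R$ be given by Theorem \ref{main} for $g=1$. After shrinking $U$, the function $a_k$ is invertible, and
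$$p:=-t^{k+\alpha+1}\partial_tR=(k+\alpha)a_k+t\,q(z,t)$$
for a polynomial $q$. Fix a vanishing class with some nonzero period. Let $a$ be the least exponent occurring in $\int_{\gamma(t)}w\,dz$ for $w\in H^\infty(B)$, and choose $w$ for which it occurs. Then $a$ also occurs in $\int_{\gamma(t)}(w/a_k)\,p\,dz$. Lemma \ref{criterion}, applied to $p$, gives $a\ge k+\alpha$. Applied to the polynomial $1$, it then gives the claim.

The first assertion now follows from \cite[Corollary C]{MP3}. If the singularity is isolated, one datum at $x$ suffices by Theorem \ref{Vmass}. Hence the dominant term among the expansions of all $\int_{\gamma_i(t)}u\,dz$, for $u\in H^\infty(B)$, is $t^{\widetilde\alpha_x(D)}(\log t)^j$ for some $j$. A function $u$ for which this term occurs gives the lower bound. Theorem \ref{duality} and the Banach--Steinhaus theorem give the upper bound.

(2) If the estimate holds, take $R=g\,t^{-k-1}$. Conversely, let $g\in I_k(D)$, with $R$ and $p$ as above for $\alpha=1$. If $k=0$, then $p=g$ and we are done. If $k\geq 1$, then $p-(k+1)g$ lies in the ideal generated by $t$ and $f$. By the claim above, all periods of holomorphic forms have exponents $\ge k$. Multiplying the form by $t$ or by $f$ raises all exponents by one. So the periods of $u\,(p-(k+1)g)\,dz$ have exponents $\ge k+1$, as do those of $u\,p\,dz$. We conclude by Lemma \ref{criterion}.
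\end{proof}

\begin{example}
Let $f=z_1z_2$ on $\CC^2$. There is one vanishing class up to scaling, and for $w=\sum w_{ab}z_1^az_2^b$ we have
$$\int_{\gamma(t)}w\,dz=\pm2\pi i\sum_{a\ge0}\frac{w_{aa}}{a+1}\,t^{a+1}.$$
For $R=a_0/t+a_1/t^2$, condition ii) in Theorem \ref{main} therefore says that $a_1(0)=0$. Since $g=a_0f+a_1$, we recover the formula $I_1(D)=(z_1,z_2)$ from \cite[\S8]{MP1}.
\end{example}

\begin{remark}\label{euclidean}
The Euclidean volume of a chain is at least its $dz$-mass. Corollary \ref{exponent} thus bounds the volumes of Lefschetz thimbles from below. We do not know whether the exponent $\widetilde\alpha_x(D)$ is also attained for Euclidean volume, or for chains with integer coefficients. A positive answer to the first question would show that the minimal exponent of an isolated singularity is invariant under bi-Lipschitz right equivalence.
\end{remark}

\section{Underived direct images}

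We now work in the algebraic category. Let $x_1,\ldots,x_n$ be coordinates on $X$, let $\pi\colon Y\to X$ be a log resolution, and put $E=(\pi^*D)_{\rm red}$. The complex $C^\bullet$ of \cite[\S9]{MP1} has terms
$$C^{-q}=\bigoplus_{|\nu|\le k-q}\Omega_Y^{n-q}(\log E)\otimes\partial^\nu,$$
and its differential is
$$\eta\otimes\partial^\nu\longmapsto d\eta\otimes\partial^\nu+\sum_idx_i\wedge\eta\otimes\partial_i\partial^\nu.$$
The right action of differential operators on top forms gives a map $\mathcal H^0C^\bullet\to\omega_Y(*E)$. By definition, the image of $\pi_*\mathcal H^0C^\bullet$ in $\omega_X(*D)$ is $\omega_X\big((k+1)D\big)\otimes I_k^\pi(D)$. The image of $\pi_*C^0$ is $\omega_X\big((k+1)D\big)\otimes J_k(D)$.

\subsection{Ordinary singularities}

\begin{proof}[Proof of the formula in Theorem \ref{underived}]
After shrinking $X$, the blow-up $\pi$ is a log resolution, with $E=\widetilde D+F$ and $F$ the exceptional divisor. Recall that $\pi^*\Omega_X^1=\Omega_Y^1(\log F)(-F)$. Hence
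$$G^{-q}=\bigoplus_{|\nu|\le k-q}\Omega_Y^{n-q}(\log E)\big((k-1-|\nu|)F\big)\otimes\partial^\nu$$
defines a subcomplex of $C^\bullet(*F)$. Put $A^\bullet=C^\bullet+G^\bullet$.

We first show that $\mathcal H^0C^\bullet\simeq\mathcal H^0A^\bullet$. Filter $A^\bullet/C^\bullet$ by $|\nu|$ and by the order of the pole along $F$. The graded pieces are sums of complexes $\Omega_Y^\bullet(\log E)(aF)|_F$ with $a\ge1$, truncated to the degrees $\geq -(k-|\nu|)$, where $|\nu|\le k-2$. Before truncation these complexes are exact: if $s$ is a local coordinate defining $F$, contraction with $s\partial_s$ is a null-homotopy for multiplication by $-a$. So $A^\bullet/C^\bullet$ has no cohomology in degrees $-1$ and $0$, which gives the isomorphism.

Next we compute $\mathcal H^0G^\bullet$. Filter $G^\bullet$ by $|\nu|+q\le j$, for $0\le j\le k$. The $j$-th graded piece is the Koszul complex with terms
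$$\omega_Y(\widetilde D+kF)\otimes\bigwedge^qT_Y(-\log E)\otimes S^{j-q}T_Y(-\log F),$$
attached to the inclusion $T_Y(-\log E)\subseteq T_Y(-\log F)$. Locally this inclusion is ${\rm Diag}(h,1,\ldots,1)$, where $h$ defines $\widetilde D$. Hence the graded piece has cohomology only in degree $0$. This cohomology is $\omega_Y(\widetilde D+kF)$ for $j=0$, and a line bundle on $\widetilde D$ for $j\ge1$.

Each $\partial_i$ raises the pole orders along $\widetilde D$ and $F$ by at most one, and the functions $s\,\partial_i(h)$ have no common zero on $\widetilde D$. Therefore the map to $\omega_Y(*E)$ identifies these cohomology sheaves with the graded pieces of the pole order filtration along $\widetilde D$. We obtain
$$\mathcal H^0G^\bullet\simeq\omega_Y\big((k+1)\widetilde D+kF\big).$$

The quotient $A^\bullet/G^\bullet$ only involves the terms with $|\nu|=k$, which lie in degree $0$. We thus have an exact sequence
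$$0\longrightarrow\omega_Y\big((k+1)\widetilde D+kF\big)\longrightarrow\mathcal H^0C^\bullet\longrightarrow\bigoplus_{|\nu|=k}\omega_Y(E)|_F\otimes\partial^\nu\longrightarrow0.$$
Since $\omega_Y(E)=\pi^*\omega_X(D)\otimes\shO_Y\big((n-m)F\big)$, every global section of $\omega_Y(E)|_F$ lifts to $\pi_*\omega_Y(E)$. So $\pi_*\mathcal H^0C^\bullet$ is the sum of the image of $\pi_*C^0$ and of
$$\pi_*\omega_Y\big((k+1)\widetilde D+kF\big)=\omega_X\big((k+1)D\big)\otimes\frm_x^{(k+1)m-n-k+1}.$$
This proves the formula.
\end{proof}

By \cite[Theorem D]{MP1}, $I_k(D)$ is trivial at $x$ only if $n\ge(k+1)m$. The formula shows that $I_k^\pi(D)$ is already trivial when $n\ge(k+1)m-k+1$. The two ideals thus differ for every $k\ge2$ and $m\ge2$ in a suitable dimension, for instance when $(k,m,n)=(2,2,5)$.

\subsection{Dependence on the resolution}

\begin{proof}[Proof of the last assertion in Theorem \ref{underived}]
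Let $f=x_1y_1+x_2y_2+x_3y_3$ on $X=\CC^6$, and let $\frm$ be the ideal of the origin. We have just seen that $\frm^{k-3}\subseteq I_k^\pi(D)$. Let $\rho\colon Y'\to X$ be the blow-up of $\{x_1=x_2=x_3=0\}\subset D$. We show that $I_k^\rho(D)\subseteq\frm^{k-2}$.

By symmetry, it is enough to consider the chart of $Y'$ with coordinates
$$s=x_1,\quad u_2=x_2/x_1,\quad u_3=x_3/x_1,\quad h=f/x_1,\quad y_2,\quad y_3.$$
There $f=sh$, so $\rho$ is a log resolution. With $E'=(\rho^*D)_{\rm red}$, the sheaf $\omega_{Y'}(E')$ is generated in this chart by $dx\wedge dy/(s^3h)$.

Let $\ord$ be the order of vanishing at the origin of $X$. This valuation is centered on $Y'$ at the generic point $\zeta$ of $\{s=h=y_2=y_3=0\}$. Every germ of $\omega_{Y'}(E')$ at $\zeta$ therefore has the form $\phi\,dx\wedge dy$ with $\ord(\phi)\ge-4$. A differential operator of order $\le k$ on $X$ lowers $\ord$ by at most $k$. Hence every $g\in I_k^\rho(D)$ satisfies
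$$\ord(g)-2(k+1)\ge-4-k,$$
that is, $\ord(g)\ge k-2$. For $k\ge3$ this gives $I_k^\rho(D)\ne I_k^\pi(D)$.
\end{proof}

\end{document}
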